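# A short proof of the Jin–Xiong theorem on isolated singularities of conformally invariant equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jin and Xiong proved sharp two-sided bounds and asymptotic radial symmetry near an isolated singularity for conformally invariant equations of every order less than the dimension. We give a short elementary proof that treats all orders at once. One continuity argument gives both the upper bound and the symmetry. One first-order differential inequality gives both the lower bound and the removability alternative. We use no blow-up analysis, Liouville theorem or extension problem. The proof also removes the extra hypotheses on the remainder term under which the lower bound was proved.

## 1. Introduction

Let $n\ge1$ and $0<\sigma<n/2$. Put

$$a=\frac{n-2\sigma}{2},\qquad p=\frac{n+2\sigma}{n-2\sigma},\qquad Ig(x)=\int_{\mathbb R^n}\frac{g(y)}{|x-y|^{2a}}\,dy .$$

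Thus $a(p+1)=n$ and $a(p-1)=2\sigma$. Balls are open, $B_r=B_r(0)$, and $\bar u(r)$ is the mean of $u$ over $\partial B_r$. We write $X\asymp Y$ for $cY\le X\le CY$ with positive constants $c,C$.

**Theorem 1.** Let $h\in C^1(B_1)$ be positive, and let $u\in C(B_1\setminus\{0\})\cap L^p(B_1)$ be a positive solution of

$$u=If+h\quad\text{in }B_1\setminus\{0\},\qquad f=u^p\,\mathbf 1_{B_1}.\tag{1}$$

Then:

1. $u(x)\le C|x|^{-a}$ in $B_{1/2}\setminus\{0\}$.
2. $u(x)=\bar u(|x|)\,(1+O(|x|))$ as $x\to0$.
3. Either $u(x)\ge c|x|^{-a}$ in $B_1\setminus\{0\}$ for some $c>0$, or $u$ extends to a positive continuous solution in $B_1$. The extension is smooth if $h$ is smooth.

**Theorem 2.** Let $\sigma=m$ be an integer with $1\le m<n/2$. Let $u\in C^{2m}(B_1\setminus\{0\})$ be a positive solution of $(-\Delta)^m u=u^p$ in $B_1\setminus\{0\}$. Suppose that $-\Delta u\ge0$, or more generally that $\limsup_{r\to0}\bar u(r)>0$. Then either $u$ extends smoothly across $0$, or

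$$u(x)\asymp|x|^{-a}\ \text{ in }B_{1/2}\setminus\{0\},\qquad u(x)=\bar u(|x|)\,(1+O(|x|))\ \text{ as }x\to0 .$$

### Previous results

The second-order case is due to Caffarelli, Gidas and Spruck [2]; see [13, 14] for later approaches. The fractional Yamabe equation with $0<\sigma<1$ was treated in [3].

The general case is due to Jin and Xiong [10, Theorems 1.1 and 1.3]. In Theorem 2 they assume $(-\Delta)^ku\ge0$ for all $1\le k<m$. In part 3 of Theorem 1 they assume that $h$ is smooth and $(-\Delta)^\sigma h=0$. For non-integer $\sigma$ they also require $h$ to be positive on $\mathbb R^n$ and to satisfy weighted integrability conditions.

Their method was extended to singular sets and variable coefficients in [5, 11]. Huang, Li and Pu [7] use their theorem to show that, at a non-removable singularity, the sign conditions hold near $0$ unless $\bar u(r)\to0$. So the weaker hypothesis in Theorem 2 is already known to suffice. Some hypothesis is needed, by the examples in [7]; see also [21].

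Other recent work concerns symmetry for general second-order equations [6] and the classification of global singular solutions [12]. There is also a classification for $0<\sigma<1$ in [9], which I know only through [12]. I know of no proof for general order that is simpler than the one in [10].

### What is new

The main contribution is the proof.

| Step | In [10] | Here |
|---|---|---|
| Upper bound and symmetry | Blow-up, regularity estimates, classification of entire solutions, and two moving-sphere arguments with fine kernel estimates | One moving-sphere argument inside a continuity argument, using only $0<G(y,z)\le\lvert y-z\rvert^{-2a}$ for the reflection kernel |
| Lower bound | A Harnack inequality, a second blow-up, and higher-order Pohozaev identities; for non-integer $\sigma$, an extension problem analysed in the appendices | The antisymmetry of one explicit kernel, leading to the scalar inequality (12) |
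| Removability | A separate barrier argument | The same inequality (12) |

The argument also gives more than the statements of [10]. Part 3 of Theorem 1 holds for every positive $h\in C^1$, and near $0$ the constant in part 1 is explicit and depends only on $n$ and $\sigma$. The Schoen-type Harnack inequality of [10] follows in a few lines (Section 5). We do not discuss the separate existence theorem for Fowler solutions in [10].

### Borrowed ideas

Moving spheres come from Li and Zhu [19], and their integral form from Y.Y. Li [16]. The small-measure argument is a sup-norm version of that of Chen, Li and Ou [4]. For second-order equations, Harnack inequalities were proved without a Liouville theorem in [18, 15], and gradient bounds were derived from reflection inequalities in [15, 17].

The principle that a vanishing Pohozaev constant forces removability goes back to [2]. Pohozaev identities for Riesz potentials appear in [8], and conserved quantities for convolution equations in [1]. Section 4 uses the standard test-function argument, as in [10, 5], and a shrinking of the domain, as in [7].

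No result of these papers is used below. We rely only on textbook analysis.

## 2. The upper bound and symmetry

Let $\Omega=B_{1/2}$ and $h_0=h(0)$, and fix $\Lambda\ge\sup_\Omega|\nabla\log h|$. In this section $c$ and $C$ depend only on $n,\sigma,\Lambda$. In particular, $h\asymp h_0$ and $|\nabla h|\le Ch_0$ in $\Omega$.

For a ball $B=B_\lambda(\xi)$, define the inversion and the Kelvin transform by

$$y^*=\xi+\frac{\lambda^2(y-\xi)}{|y-\xi|^2},\qquad v_B(y)=\Big(\frac{\lambda}{|y-\xi|}\Big)^{2a}v(y^*).$$

Call a ball $B\Subset\Omega\setminus\{0\}$ **good** if

$$u_B\le u\quad\text{in }E_B:=\Omega\setminus(\overline B\cup\{0\}).$$

Write $y=\xi+te\in E_B$ with $|e|=1$ and $t>\lambda$. Then this inequality reads

$$s^a u(\xi+se)\le t^a u(\xi+te),\qquad st=\lambda^2.\tag{2}$$

We show that goodness implies an upper bound, and that twice this bound implies goodness. Set

$$C_0=\big(5^{ap}/|B_1|\big)^{1/(p-1)}.$$

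**Lemma 3.** Suppose that $B_d(x)\subset\Omega\setminus\{0\}$ and that every ball $B\Subset B_d(x)$ is good. Then

$$u(x)\le\Big(1+\frac{4|y-x|}{d}\Big)^a u(y)\quad\text{for }y\in B_d(x),\qquad\text{and}\qquad d^a u(x)\le C_0 .$$

*Proof.* Write $y=x+\ell e$ with $|e|=1$ and $0<\ell<d$. Take $s=d/4$, $t=s+\ell$ and $\xi=x-se$. Then $\lambda=\sqrt{st}<3d/4$, so $B_\lambda(\xi)\Subset B_d(x)$, and (2) is the first claim.

In particular $u\ge5^{-a}u(x)$ on $B_d(x)$. Equation (1) then gives

$$u(x)\ge d^{-2a}\int_{B_d(x)}u^p\ge 5^{-ap}|B_1|\,d^{2\sigma}u(x)^p .$$

Since $2\sigma=a(p-1)$, this is the second claim. ∎

**Lemma 4.** There is $c_0=c_0(n,\sigma,\Lambda)\in(0,1/8]$ with the following property. Let

$$0<\varepsilon\le c_0\min\{1,h_0^{1/(ap)}\}.\tag{3}$$

If $B_\mu(\xi)\Subset B_\varepsilon\setminus\{0\}$ and $u\le2C_0(\mu/2)^{-a}$ on $B_{\mu/2}(\xi)$, then $B_\mu(\xi)$ is good.

*Proof.* Let $B=B_\lambda(\xi)$ with $0<\lambda\le\mu$.

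*Step 1: the reflection identity.* Let $G(\cdot,z)$ be $|\cdot-z|^{-2a}$ minus its Kelvin transform. Expanding the squares gives

$$G(y,z)=|y-z|^{-2a}-\Big(|y-z|^2+\frac{(|y-\xi|^2-\lambda^2)(|z-\xi|^2-\lambda^2)}{\lambda^2}\Big)^{-a}.$$

So $0<G(y,z)\le|y-z|^{-2a}$ for $y,z\notin\overline B$.

The Kelvin transform is an involution and $G$ is symmetric, so $G$ changes sign under the Kelvin transform in $z$. The Jacobian of $z\mapsto z^*$ has absolute value $(\lambda/|z-\xi|)^{2n}$, and $2n=2a+2ap$. Hence, for $y\in E_B$,

$$\int_BG(y,z)u^p(z)\,dz=-\int_{\mathbb R^n\setminus B}G(y,z)u_B^p(z)\,dz,$$

where $u_B^p=(u_B)^p$. Insert this in $u-u_B=\int G(\cdot,z)f(z)\,dz+h-h_B$, and discard the nonnegative contribution of $f$ outside $\Omega$. We obtain

$$u-u_B\ge\int_{E_B}G(\cdot,z)\,(u^p-u_B^p)(z)\,dz+g-g_B\quad\text{in }E_B,\tag{4}$$

where $g=h-I(u_B^p\mathbf 1_{\mathbb R^n\setminus\Omega})$.

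*Step 2: $g>g_B$ in $E_B$.* If $z\notin\Omega$, then $|z-\xi|\ge\frac34|z|>2\lambda$. So $z^*\in B_{\mu/2}(\xi)$, and the hypothesis gives

$$u_B^p(z)\le C\big(\lambda^{2a}\mu^{-a}|z|^{-2a}\big)^p\le C\varepsilon^{ap}|z|^{-n-2\sigma}.$$

Thus $|g-h|$ on $\Omega$ and $|\nabla(g-h)|$ on $B_{1/4}$ are at most $C\varepsilon^{ap}\le Cc_0^{ap}h_0$. For small $c_0$ it follows that

$$g\asymp h_0\ \text{ on }\Omega,\qquad|\nabla g|\le Ch_0\ \text{ on }B_{1/4}.$$

Therefore there is $\rho=\rho(n,\sigma,\Lambda)\in(0,1/8]$ such that $\gamma(t)=t^ag(\xi+te)$ is strictly increasing on $(0,\rho]$ for every unit vector $e$.

As in (2), we need $\gamma(s)<\gamma(t)$ when $\xi+te\in E_B$ and $s=\lambda^2/t$. For $t\le\rho$ this follows from monotonicity. For $t>\rho$ we have $\gamma(t)\ge c\rho^ah_0$ and $\gamma(s)\le C\varepsilon^ah_0$, so it holds after decreasing $c_0$. Now (4) gives the strict inequality

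$$u-u_B>\int_{E_B}G(\cdot,z)\,(u^p-u_B^p)(z)\,dz\quad\text{in }E_B.\tag{5}$$

*Step 3: moving the sphere.* Let $N_\lambda=\{y\in E_B:u_B(y)>u(y)\}$ and $U=\sup_{B_\mu(\xi)}u<\infty$. Note that $u_B\le U$ in $E_B$.

If $N_\lambda\ne\emptyset$, then $S=\sup_{N_\lambda}(u_B-u)$ lies in $(0,U]$, and (5) gives

$$S\le pU^{p-1}S\,\sup_y\int_{N_\lambda}|y-z|^{-2a}\,dz\le CU^{p-1}|N_\lambda|^{2\sigma/n}S .$$

The last step compares $N_\lambda$ with the ball of equal measure centred at $y$. So either $N_\lambda$ is empty, or $|N_\lambda|$ is at least a positive number independent of $\lambda$.

Let $J=\{\lambda\in(0,\mu]:N_\lambda=\emptyset\}$. For fixed $y\ne\xi$, the value $u_{B_\lambda(\xi)}(y)$ is continuous in $\lambda$ while $\lambda<|y-\xi|$, and it tends to $0$ as $\lambda\to0$. This has three consequences.

- $J$ is closed in $(0,\mu]$.
- As $\lambda\to0$, we have $\mathbf 1_{N_\lambda}\to0$ almost everywhere in $\Omega$, so $|N_\lambda|\to0$. Hence $J$ contains all small $\lambda$.
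- If $\lambda_0\in J$, then (5) shows that $u>u_B$ throughout $E_B$ for $B=B_{\lambda_0}(\xi)$. So again $\mathbf 1_{N_\lambda}\to0$ almost everywhere as $\lambda\to\lambda_0$. Hence $J$ is open in $(0,\mu]$.

Therefore $J=(0,\mu]$. ∎

From now on, fix $\varepsilon$ satisfying (3).

**Proposition 5.** Every ball $B\Subset B_\varepsilon\setminus\{0\}$ is good.

*Proof.* Choose a ball $B_R(x_0)$ with $B\Subset B_R(x_0)\Subset B_\varepsilon\setminus\{0\}$. The function

$$\phi(r)=\max_{|x-x_0|\le r}\,(r-|x-x_0|)^a\,u(x),\qquad0\le r\le R,$$

is continuous, and $\phi(0)=0$.

Suppose that $\phi(r)\le2C_0$. Then every ball $B_\mu(\xi)\Subset B_r(x_0)$ satisfies the hypothesis of Lemma 4, and so is good. Lemma 3, with $d=r-|x-x_0|$, now gives $\phi(r)\le C_0$.

Thus $\phi$ takes no value in $(C_0,2C_0]$. By continuity $\phi(R)\le C_0$, so $B$ is good by Lemma 4. ∎

**Proof of Theorem 1, parts 1 and 2.** For $0<|x|\le\varepsilon/2$, Lemma 3 with $d=|x|$ gives

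$$u(x)\le C_0|x|^{-a},\qquad u(x)\le\Big(1+\frac{4|y-x|}{|x|}\Big)^au(y)\quad\text{for }y\in B_{|x|}(x).\tag{6}$$

The first inequality and the continuity of $u$ prove part 1. The second shows that $\log u$, and hence $u$, is locally Lipschitz in $B_{\varepsilon/2}\setminus\{0\}$.

For part 2, let $|x|=|y|=r<\varepsilon/4$, and write $y=x+\ell e$ with $|e|=1$ and $0<\ell\le2r$. Then $2x\cdot e=-\ell$. Take $s=\varepsilon/4$, $t=s+\ell$ and $\xi=x-se$, so that $|\xi|^2=r^2+st$. Hence $\lambda=\sqrt{st}<|\xi|<\varepsilon/2$, and $B_\lambda(\xi)$ is good by Proposition 5. By (2),

$$u(x)\le(1+8r/\varepsilon)^a\,u(y).$$

Since $x,y\in\partial B_r$ were arbitrary, part 2 follows. ∎

## 3. The lower bound and removability

In this section constants may depend on $u$ and $h$, but not on $r$. Write

$$Zv=x\cdot\nabla v+av .$$

Since $Zh(0)=ah_0>0$, we can fix $r_0\in(0,\varepsilon/4]$ such that $Zh\asymp1$ on $B_{r_0}$.

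We measure the contributions to $u$ from inside and outside $B_r$ by

$$\alpha(r)=r^{-a}\int_{B_r}f,\qquad\beta(r)=r^a\Big(1+\int_{|y|>r}\frac{f(y)}{|y|^{2a}}\,dy\Big).$$

Their sum is

$$M(r)=\alpha(r)+\beta(r)=r^a\Big(1+\int\frac{f(y)}{\max\{r,|y|\}^{2a}}\,dy\Big).$$

These functions are $C^1$ on $(0,1)$. The surface terms in $\alpha'$ and $\beta'$ cancel, so

$$rM'=a(\beta-\alpha),\qquad(rM')^2=a^2(M^2-4\alpha\beta).\tag{7}$$

We will control the product $\alpha\beta$ through

$$Q(r)=\iint_{|x|<r<|y|}q(x,y)f(x)f(y)\,dx\,dy+\int_{B_r}f\,Zh,\qquad q(x,y)=a\,\frac{|y|^2-|x|^2}{|x-y|^{2a+2}} .$$

Note that $q>0$ on the domain of integration.

**Lemma 6.** For $0<r\le r_0$,

$$r^au(x)\asymp M(r)\quad\text{if }r/2\le|x|\le2r,\qquad M(r)\le C,\tag{8}$$

and

$$c\,\alpha\beta-CM^{2p}\le Q\le C\alpha\beta+CM^{2p}.\tag{9}$$

*Proof.* By (7) we have $|rM'|\le aM$, so it suffices to prove (8) for $|x|=r\le2r_0$.

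The bound $r^au(x)\ge cM(r)$ follows from (1), because $|x-y|\le2\max\{r,|y|\}$ and $h(x)\ge c$. For the reverse bound, (6) shows that $u(x)$ is at most $5^a$ times the mean of $u$ over $B_r(x)$. This mean is at most $Cr^{-a}M(r)$, by (1) and the estimate

$$\frac1{|B_r|}\int_{B_r(x)}|z-y|^{-2a}\,dz\le C\max\{r,|y|\}^{-2a}.$$

To check this estimate, treat $|y|\le4r$ and $|y|>4r$ separately. The bound $M\le C$ now follows from (6).

For (9), compare $Q$ with

$$\alpha\beta=\iint_{|x|<r<|y|}|y|^{-2a}f(x)f(y)\,dx\,dy+\int_{B_r}f .$$

The single integrals are comparable because $Zh\asymp1$. Let $T=\{r/2<|x|<r<|y|<2r\}$. On the rest of the domain of integration we have $|y|\ge2|x|$, and so $q(x,y)\asymp|y|^{-2a}$.

On $T$, both kernels lie between $0$ and $Cr|x-y|^{-2a-1}$, and $f(x)f(y)\le Cr^{-2ap}M^{2p}$ by (8). For fixed $z=y-x$, the point $x$ lies in the shell $r-|z|<|x|<r$, which has measure at most $Cr^{n-1}|z|$. So the contribution of $T$ to either double integral is at most

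$$Cr^{n-2ap}M^{2p}\int_{B_{3r}}|z|^{-2a}\,dz\le CM^{2p}.\qquad∎$$

**Lemma 7 (Pohozaev identity).** The quantity

$$P=Q(r)-\frac r{p+1}\int_{\partial B_r}u^{p+1}\tag{10}$$

does not depend on $r\in(0,r_0]$. (For $n=1$, surface measure is counting measure.)

*Proof.* We regularise the kernel while keeping its symmetry and homogeneity. For $\delta>0$, put

$$W=|x-y|^2+\delta|x||y|,\qquad u_\delta(x)=\int W^{-a}f(y)\,dy+h(x).$$

Then $u_\delta\in C^1(B_1\setminus\{0\})$, and $u_\delta\uparrow u$ as $\delta\downarrow0$. Since $x\cdot\nabla_xW=W+|x|^2-|y|^2$, we have

$$Z_x(W^{-a})=a\,(|y|^2-|x|^2)\,W^{-a-1}=:q_\delta(x,y)=-q_\delta(y,x).$$

Let $Q_\delta$ be $Q$ with $q_\delta$ in place of $q$. By monotone convergence $Q_\delta\uparrow Q$, which is finite by (9).

Let $A=\{s<|x|<r\}$ with $0<s<r\le r_0$. By antisymmetry, the integral of $q_\delta(x,y)f(x)f(y)$ over $A\times A$ vanishes, and

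$$\begin{aligned}\int_Af\,Zu_\delta&=\Big(\iint_{x\in A,\ |y|>r}-\iint_{|x|<s,\ y\in A}\Big)q_\delta(x,y)f(x)f(y)\,dx\,dy+\int_Af\,Zh\\&=Q_\delta(r)-Q_\delta(s).\end{aligned}\tag{11}$$

Both $u$ and $f$ are Lipschitz on $\overline A$. Integration by parts and bounded convergence therefore give $\int_Af\,Z(u_\delta-u)\to0$.

Finally, $a(p+1)=n$ gives $f\,Zu=\frac1{p+1}\operatorname{div}(x\,u^{p+1})$ almost everywhere in $A$. Let $\delta\to0$ in (11) and apply the divergence theorem. ∎

**Proof of Theorem 1, part 3.** If $\liminf_{r\to0}M(r)>0$, then (8) gives $u\ge c|x|^{-a}$ near $0$. This extends to $B_1\setminus\{0\}$, because $u\ge2^{-2a}\int f>0$ there.

Suppose instead that $\liminf_{r\to0}M(r)=0$. By (8), the surface term in (10) is at most $CM^{p+1}$. Since $M$ is bounded and $\alpha\beta\le M^2$, (9) gives $|P|\le CM(r)^2$ for every $r\le r_0$. Hence $P=0$.

Now (9) and (10) give $\alpha\beta\le CM^{p+1}$, and (7) becomes

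$$\boxed{\,(rM')^2\ge a^2M^2\,(1-CM^{p-1})\,}\qquad(0<r\le r_0).\tag{12}$$

Fix $b\in(a/p,a)$. By (12), there is $\eta\in(0,M(r_0))$ such that $|rM'|\ge bM>0$ on the nonempty open set $\{r\in(0,r_0):M(r)<\eta\}$.

A component of this set with a positive left endpoint would have $M=\eta$ at both ends, contradicting Rolle's theorem. So the set is an interval $(0,r_1)$ with $M(r_1)=\eta$, and $M'$ must be positive on it. Integrating $rM'\ge bM$ gives $M(r)\le Cr^b$.

By (8), $f(x)\le C|x|^{-(a-b)p}$ near $0$, and $(a-b)p<ap-a=2\sigma$. So $f\in L^\nu$ near $0$ for some $\nu>n/(2\sigma)$. The kernel $|x|^{-2a}$ belongs to $L^{\nu'}_{\rm loc}$, where $\nu'$ is the conjugate exponent. Hence $If$ is continuous at $0$, and $If+h$ is a positive continuous extension of $u$.

If $h$ is smooth, the usual bootstrap applies. A smooth compactly supported truncation of $|x|^{-2a}$ has Fourier transform $O((1+|\zeta|)^{-2\sigma})$. So for $s\ge0$, $f\in H^s_{\rm loc}(B_1)$ implies $u\in H^{s+2\sigma}_{\rm loc}(B_1)$. Composition with smooth functions preserves $H^s_{\rm loc}\cap L^\infty_{\rm loc}$ for $s\ge0$ [20, Ch. 13]. Since $u$ is positive and continuous, $f=u^p$ also lies in $H^{s+2\sigma}_{\rm loc}(B_1)$. Iterating from $s=0$ gives $u\in C^\infty(B_1)$. ∎

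## 4. Proof of Theorem 2

Suppose first that $-\Delta u\ge0$. Apply the minimum principle to $u+\tau|x|^{2-n}$ and let $\tau\downarrow0$. This gives $u\ge\min_{\partial B_{1/2}}u>0$ in $B_{1/2}\setminus\{0\}$. So in all cases $\limsup_{r\to0}\bar u(r)>0$.

*Step 1: the equation holds across the origin.* Let $\chi_\delta(x)=\chi(x/\delta)$, where $\chi$ is smooth, $0\le\chi\le1$, $\chi=0$ on $B_1$, and $\chi=1$ outside $B_2$. Let $\omega_\delta=\delta^{-2m}\mathbf 1_{B_{2\delta}}$ and $p'=p/(p-1)$. Since $n-2mp'=a>0$, we have $\omega_\delta\to0$ in $L^{p'}$ as $\delta\to0$.

Take $\varphi\in C_c^\infty(B_1)$ with $0\le\varphi\le1$, and put $\psi=\varphi\chi_\delta$. Since $(n-2m)p\ge n$, Hölder's inequality gives

$$\int u^p\psi^n=\int u\,(-\Delta)^m(\psi^n)\le C\int_{B_1}u\,\psi^{n-2m}(1+\omega_\delta)\le C\Big(\int u^p\psi^n\Big)^{1/p},$$

with $C$ independent of $\delta\in(0,1)$. Letting $\delta\to0$ shows that $u\in L^p_{\rm loc}(B_1)$.

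For any $\varphi\in C_c^\infty(B_1)$ we have $|\Delta^m(\varphi-\varphi\chi_\delta)|\le C\omega_\delta$. Testing with $\varphi\chi_\delta$ and letting $\delta\to0$ therefore shows that $(-\Delta)^mu=u^p$ in distributions on $B_1$.

*Step 2: reduction to (1).* A positive multiple of $|x|^{-2a}$ is a fundamental solution of $(-\Delta)^m$. So, after multiplying $u$ by a suitable positive constant,

$$h_R=u-I(u^p\mathbf 1_{B_R}),\qquad0<R\le\tfrac12,$$

satisfies $(-\Delta)^mh_R=0$ in distributions on $B_R$. Hence it extends smoothly to $B_R$. For $r<R$,

$$h_r=h_R+I(u^p\mathbf 1_{B_R\setminus B_r})\ge h_R\quad\text{in }B_r.\tag{13}$$

Since $0<2a\le n-2$, the function $|\cdot-y|^{-2a}$ is superharmonic, so its mean over any sphere $\partial B_r$ is at most $|y|^{-2a}$. Averaging $u=h_{1/2}+I(u^p\mathbf 1_{B_{1/2}})$ and using (13), we get

$$0<\limsup_{r\to0}\bar u(r)\le h_{1/2}(0)+\int_{B_{1/2}}\frac{u^p(y)}{|y|^{2a}}\,dy=\lim_{R\to0}h_R(0),$$

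where the last two terms may be infinite.

So $h_R(0)>0$ for some $R$. Then $h_R>0$ on some smaller ball $B_r$, and $h_r>0$ on $B_r$ by (13). The function $r^au(rx)$ now solves (1) with the smooth positive remainder $r^ah_r(rx)$. Theorem 1, together with the continuity and positivity of $u$ away from $0$, completes the proof. ∎

## 5. A by-product: the Harnack inequality

After scaling, the following is [10, Theorem 1.5], without the upper bound on the remainder assumed there.

**Corollary 8.** Let $u\in C(B_3)$ be a positive solution of $u=I(u^p\mathbf 1_{B_3})+H$ in $B_3$. Suppose that $0<H\in C^1(B_3)$ and $|\nabla\log H|\le L$ in $B_{3/2}$. Then

$$\sup_{B_1}u\cdot\inf_{B_2}u\le C(n,\sigma,L).$$

*Proof.* Let $\tau=\inf_{B_2}u>0$. The equation gives $\tau\ge c\tau^p$, so $\tau\le C$.

For $z\in B_1$, the function $u$ solves (1), translated to $B_1(z)$, with remainder

$$h=H+I(u^p\mathbf 1_{B_3\setminus B_1(z)}).$$

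We have $|\nabla\log h|\le\max\{L,4a\}$ on $B_{1/2}(z)$, and $h(z)\ge c\tau^p$. So $\varepsilon=c\,\tau^{1/a}$ satisfies (3) for every such $z$, if $c=c(n,\sigma,L)$ is small.

Each $x\in B_1$ lies at distance $\varepsilon/2$ from some $z\in B_1$. By (6), $u(x)\le C_0(\varepsilon/2)^{-a}=C/\tau$. ∎

## References

1. B. Bakker, A. Scheel, *Spatial Hamiltonian identities for nonlocally coupled systems*, Forum Math. Sigma 6 (2018).
2. L. Caffarelli, B. Gidas, J. Spruck, *Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth*, Comm. Pure Appl. Math. 42 (1989).
3. L. Caffarelli, T. Jin, Y. Sire, J. Xiong, *Local analysis of solutions of fractional semi-linear elliptic equations with isolated singularities*, Arch. Ration. Mech. Anal. 213 (2014).
4. W. Chen, C. Li, B. Ou, *Classification of solutions for an integral equation*, Comm. Pure Appl. Math. 59 (2006).
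5. X. Du, H. Yang, *Local behavior of positive solutions of higher order conformally invariant equations with a singular set*, arXiv:2005.11998.
6. X. Du, H. Yang, *Symmetry, monotonicity, and asymptotics of singular solutions to semilinear elliptic equations*, arXiv:2609.16516.
7. X. Huang, Y. Li, Y. Pu, *Sharp condition for superharmonicity of positive singular solutions to the critical polyharmonic equation*, arXiv:2611.08984.
8. T. Jin, Y.Y. Li, J. Xiong, *The Nirenberg problem and its generalizations: a unified approach*, Math. Ann. 369 (2017).
9. T. Jin, Y. Liao, J. Xiong, *Classification and asymptotics for the fractional Yamabe equation with an isolated singularity*, preprint.
10. T. Jin, J. Xiong, *Asymptotic symmetry and local behavior of solutions of higher order conformally invariant equations with isolated singularities*, Ann. Inst. H. Poincaré Anal. Non Linéaire 38 (2021); arXiv:1901.01678.
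11. T. Jin, H. Yang, *Local estimates for conformal Q-curvature equations*, arXiv:2107.04437.
12. T. König, *Classification and non-degeneracy of Delaunay-type solutions to the polyharmonic Yamabe equation*, arXiv:2612.02331.
13. N. Korevaar, R. Mazzeo, F. Pacard, R. Schoen, *Refined asymptotics for constant scalar curvature metrics with isolated singularities*, Invent. Math. 135 (1999).
14. C. Li, *Local asymptotic symmetry of singular solutions to nonlinear elliptic equations*, Invent. Math. 123 (1996).
15. A. Li, Y.Y. Li, *On some conformally invariant fully nonlinear equations, II: Liouville, Harnack and Yamabe*, Acta Math. 195 (2005).
16. Y.Y. Li, *Remark on some conformally invariant integral equations: the method of moving spheres*, J. Eur. Math. Soc. 6 (2004).
17. Y.Y. Li, L. Nguyen, *Symmetry, quantitative Liouville theorems and analysis of large solutions of conformally invariant fully nonlinear elliptic equations*, arXiv:1604.06039.
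18. Y.Y. Li, L. Zhang, *Liouville-type theorems and Harnack-type inequalities for semilinear elliptic equations*, J. Anal. Math. 90 (2003).
19. Y.Y. Li, M. Zhu, *Uniqueness theorems through the method of moving spheres*, Duke Math. J. 80 (1995).
20. M. Taylor, *Partial Differential Equations III: Nonlinear Equations*, Springer.
21. J. Wei, H. Yang, R. Yang, *Failure of superharmonicity near an isolated singularity of the critical biharmonic equation*, arXiv:2611.05998.
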